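# Resolving Nondeterminism with Randomness: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henzinger, Prakash, and Thejaswini studied the succinctness, expressivity, and complexity of automata whose nondeterminism can be resolved by a randomised policy. We give short proofs of their central theorem on each topic. Memoryless adversarial resolvability is shown to be NP-complete without the 2-token theorem: the adversary simply runs an independent copy of the resolver. The parity-index theorem follows from one relabelling of a deterministic automaton. The conversion of stochastically resolvable coBüchi automata into memoryless adversarially resolvable ones, with no additional states, follows by pumping a single word. The conversion takes polynomial time if the automaton is semantically deterministic or comes with a resolver. We show that the originally stated polynomial bound, which has neither hypothesis, would imply NP = RP.

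## 1 Introduction

A nondeterministic automaton may base its choices on the entire input, whereas a monitor or a controller knows only the past. History-deterministic (HD) automata [HP06] are those for which the past is enough.

Henzinger, Prakash, and Thejaswini [HPT25] allowed the choices to be random as well. An automaton is *stochastically resolvable* (SR) if some randomised policy almost surely builds an accepting run on each fixed word of its language. It is *memoryless adversarially resolvable* (MA) if a policy without memory succeeds even when the letters come from an opponent who watches the run.

**Our results.** Three theorems are central to [HPT25], and we treat each of them. Comparisons refer to the preprint of February 2025. We know of no simpler proofs in later work.

In Section 3, we show that *every SR coBüchi automaton has an equivalent MA coBüchi automaton with no more states* (Theorem 2). We obtain this bound in full. The polynomial running time asserted in [HPT25] needs a correction. We prove it for inputs that are semantically deterministic or come with a resolver, and show that for unrestricted inputs it is false unless NP = RP (Proposition 3).

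In Section 4, we show, at full strength, that *SR and deterministic automata of the same parity index recognise the same languages* (Theorem 6).

In Section 5, we show, again at full strength, that *recognising MA parity automata is NP-complete* (Theorem 8). The saving is largest here. The original upper bound invokes the 2-token theorem of Lehtinen and Prakash [LP25], a deep result about history-determinism. We replace it by an application of Fubini's theorem.

| Result | Ingredients in [HPT25] | Ingredients here |
|---|---|---|
| CoBüchi conversion | Partial-observation games, purification of strategies, SR-covering, recognition of HD safety automata | One periodic word, ordinary simulation |
| Parity index | Flower lemma, reduction to parity languages, induction with four cases | One random walk, one relabelling |
| Membership in NP | 2-token theorem, MDPs with Zielonka-DAG objectives | An independent copy of the resolver, end components |
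| NP-hardness | Hardness of good two-dimensional parity games | A direct reduction from 3-SAT |

The three sections are independent of one another. The standard results that we use are stated in Appendix A.

## 2 Automata and resolvers

### 2.1 Automata

An *$[i,j]$-parity automaton* $\mathcal A=(Q,\Sigma,\Delta,q_0)$ has transitions $p\xrightarrow{a:c}q$, each carrying a letter $a$ and a priority $c\in\{i,\dots,j\}$. Parallel transitions are allowed, and every state has a transition on every letter. A run is *accepting* if the largest priority it sees infinitely often is even. We write $L(\mathcal A,q)$ for the set of words with an accepting run from $q$, and $L(\mathcal A)$ for $L(\mathcal A,q_0)$. A *coBüchi* automaton is a $[0,1]$-parity automaton.

An automaton is *semantically deterministic* (SD) if $L(\mathcal A,q)=a^{-1}L(\mathcal A,p)$ whenever $q$ is an $a$-successor of $p$.

### 2.2 Resolvers

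A *resolver* $\mathcal M$ has a finite memory. Given the memory, the current state, and the next letter, it draws a transition from a prescribed distribution and updates the memory according to that transition. It is *memoryless* if it has one memory state. It is *almost-sure* if, on each word of $L(\mathcal A)$, its run is accepting with probability 1. An automaton is **SR** if it has an almost-sure resolver.

In the *HD game*, Adam repeatedly picks a letter, and Eve extends her run on that letter. Adam may use randomness and the whole history. Eve wins if her run is accepting or the word is outside $L(\mathcal A)$. An automaton is **MA** if some memoryless resolver wins this game almost surely against every strategy of Adam.

The *resolver-product* $\mathcal P$ is the finite probabilistic automaton on pairs $s=(q,m)$ of a state and a memory state that describes the behaviour of $\mathcal M$. We retain only its transitions of positive probability and the states reachable through them. We write $\bar s=q$. Each transition of $\mathcal P$ projects to a transition of $\mathcal A$ and inherits its priority.

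**Lemma 1.** *Suppose an almost-sure resolver for $\mathcal A$ reads a random word $w$ that is independent of its coin tosses. Then, almost surely, its run is accepting if and only if $w\in L(\mathcal A)$.*

*Proof.* For each fixed $w$, the equivalence holds with probability 1. Apply Fubini's theorem. ∎

## 3 Succinctness of coBüchi automata

**Theorem 2.** *Every SR coBüchi automaton $\mathcal A$ with $n$ states has a language-equivalent MA coBüchi automaton with at most $n$ states. The latter is computable in polynomial time if $\mathcal A$ is SD, or if an almost-sure resolver is part of the input.*

The qualification on the running time cannot simply be dropped. The following is proved in Appendix B and is not used elsewhere.

**Proposition 3.** *If a polynomial-time algorithm converts every SR coBüchi automaton, given on its own, into a language-equivalent MA coBüchi automaton, then* NP = RP.

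To prove Theorem 2, let $L=L(\mathcal A)$ and fix an almost-sure resolver with product $\mathcal P$. The normalisation and the shape of the automaton we build, with deterministic safe transitions and rejecting jumps, come from [KS15] and [HPT25]. So does the final argument with random jumps [HPT25]. The simplification lies in Lemmas 4 and 5.

**Normalisation.** We may assume that all states are reachable and that $\mathcal A$ is SD. If it is not SD, keep only the states and transitions occurring in $\mathcal P$. This preserves the language and the resolver. If $\mathcal P$ can reach $s$ on $u$, then $L(\mathcal A,\bar s)=u^{-1}L$, because the resolver gets there with positive probability and must still succeed. Hence the pruned automaton is SD.

Call a transition or path *safe* if it has only priority 0. Give priority 1 to each safe transition that lies on no safe cycle. This does not change which runs are accepting, and now every finite safe path extends to a safe cycle.

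**Two relations.** Let $\sim$ be the least equivalence relation such that $p\sim q$ implies $p'\sim q'$ for every letter $a$ and all $a$-successors $p'$ of $p$ and $q'$ of $q$. Since $\mathcal A$ is SD, language equivalence has this closure property, so it contains $\sim$. Thus the states reached on a word $u$ lie in a single class $[u]$, all of whose members recognise $u^{-1}L$.

Let $\mathrm{Safe}(q)$ be the set of finite words labelling a safe path from $q$. Let $\preceq$ be the simulation preorder of the safe transitions. This is the largest relation such that, if $p\preceq q$, then each safe $a$-successor $p'$ of $p$ satisfies $p'\preceq q'$ for some safe $a$-successor $q'$ of $q$. Note that $p\preceq q$ implies $\mathrm{Safe}(p)\subseteq\mathrm{Safe}(q)$. Fixed-point iteration computes both $\sim$ and $\preceq$ in polynomial time.

**Construction of $\mathcal H$.** The automaton $\mathcal H$ has the states and initial state of $\mathcal A$. Its transitions from $p$ on $a$ are as follows.

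- If $p$ has safe $a$-successors, choose one that is $\preceq$-maximal among them, and call it $\delta(p,a)$. The only transition is $p\xrightarrow{a:0}\delta(p,a)$.
- Otherwise, there is a transition of priority 1 to every state in the $\sim$-class of the $a$-successors of $p$.

Every run of $\mathcal H$ on a finite word $u$ ends in $[u]$.

For a state $s$ of $\mathcal P$, let $\mathrm{Sure}(s)$ be the set of finite words on which *all* paths from $s$ are safe. This set is closed under prefixes.

**Lemma 4.** *For every state $q$ of $\mathcal A$, some state $s$ of $\mathcal P$ satisfies $\bar s\sim q$ and $\mathrm{Safe}(q)\subseteq\mathrm{Sure}(s)$.*

*Proof.* Let $S=\{s:\bar s\sim q\}$, and let $V$ be the set of labels of safe paths from $q$ to $q$. Words in $V$ lead from $S$ into $S$. Suppose the lemma fails. Since safe paths extend to safe cycles, each $s\in S$ then has a word $v_s\in V\setminus\mathrm{Sure}(s)$.

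We combine these into one word. Start with $v$ empty. For each $s\in S$ in turn, pick a state $t$ reached from $s$ on the current $v$, and append $v_t$ to $v$. The final word $v\in V$ belongs to no $\mathrm{Sure}(s)$ with $s\in S$.

Let $u$ lead to $q$ in $\mathcal A$, so that $uv^\omega\in L$. On this word, the resolver begins each copy of $v$ in $S$. Whatever happened before, it sees priority 1 during that copy with probability at least some fixed $\varepsilon>0$. Its run is therefore almost surely rejecting, a contradiction. ∎

**Lemma 5.** *For every state $q$, there is a state $p\sim q$ from which $\mathcal H$ has a safe path on every word of $\mathrm{Safe}(q)$.*

*Proof.* The definitions give the following.

> $(*)$ Suppose $\mathrm{Safe}(r)\subseteq\mathrm{Sure}(s)$ and $r'$ is a safe $a$-successor of $r$. Then every $a$-transition $s\to s'$ of $\mathcal P$ is safe and satisfies $\mathrm{Safe}(r')\subseteq\mathrm{Sure}(s')$.

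So the pairs $(r,\bar s)$ with $\mathrm{Safe}(r)\subseteq\mathrm{Sure}(s)$ form a simulation, and each of them satisfies $r\preceq\bar s$.

Call $p$ *good* if $\mathrm{Safe}(p)\subseteq\mathrm{Sure}(s)$ and $\bar s\preceq p$ for some $s$. A state $p$ that is $\preceq$-maximal in its $\sim$-class is good: the state $s$ from Lemma 4 satisfies $p\preceq\bar s$, and hence $\bar s\preceq p$. In particular, there is a good $p\sim q$ with $q\preceq p$.

Now let $p$ be any good state, with witness $s$, and let $a\in\mathrm{Safe}(p)$ be a letter. Fix an $a$-successor $s'$ of $s$. By $(*)$, every safe $a$-successor $r$ of $p$ has $\mathrm{Safe}(r)\subseteq\mathrm{Sure}(s')$, and so $r\preceq\bar s'$. Since $\bar s\preceq p$, one of these successors also simulates $\bar s'$. By maximality, so does $\delta(p,a)$.

Thus $\delta(p,a)$ is good and simulates all safe $a$-successors of $p$, which gives $\mathrm{Safe}(\delta(p,a))=a^{-1}\mathrm{Safe}(p)$. By induction, $\delta$ can be followed from a good state $p$ on every word of $\mathrm{Safe}(p)$. ∎

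*Proof of Theorem 2.* An accepting run of $\mathcal H$ reads some $u$, and then reads the remainder $w$ safely from a state $p\in[u]$. Safe transitions of $\mathcal H$ belong to $\mathcal A$, so $w\in L(\mathcal A,p)=u^{-1}L$. Hence $L(\mathcal H)\subseteq L$.

Let Eve choose uniformly among the available transitions of $\mathcal H$, against any strategy of Adam. For each $k\in\mathbb N$ and state $p$, imagine a marker that is put on $p$ after $k$ letters, provided that $p$ lies in the class of the word read so far. The marker follows $\delta$ and disappears when $\delta$ is undefined. If Adam's word is in $L$, it has an eventually safe run in $\mathcal A$, so by Lemma 5 some marker survives forever.

Fix a marker. Call a round a *trial* if the marker moves in that round and Eve takes a transition of priority 1. Once Adam has named the letter, it is determined whether the round is a trial and where the marker goes. In each trial, Eve therefore lands on the marker with conditional probability at least $1/n$, after which there are no more trials. So almost surely there are finitely many trials.

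As there are countably many markers, this holds almost surely for all of them at once. Thus, almost surely, Eve's run is accepting if Adam's word is in $L$. It follows that $L(\mathcal H)=L$ and that $\mathcal H$ is MA.

Only the initial pruning needs the resolver, and it is skipped for SD inputs. Every step takes polynomial time. ∎

## 4 Expressivity

**Theorem 6.** *A language is recognised by an SR $[i,j]$-parity automaton if and only if it is recognised by a deterministic $[i,j]$-parity automaton.*

Deterministic automata are SR. For the converse, let $\mathcal A$ be an $[i,j]$-parity automaton with an almost-sure resolver and product $\mathcal P$. Let $\mathcal D$ be a deterministic parity automaton for $L(\mathcal A)$ with all states reachable (Fact A). We will relabel $\mathcal D$ with priorities in $[i,j]$. Reading the index off nested loops is a classical idea [Wag79, CM99]. Here the resolver supplies the new priorities.

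**The value of a loop.** A *loop* is the set of transitions of a nonempty closed path in $\mathcal D$. It is *accepting* if its largest priority is even. Let $G$ be the reachable part of the synchronous product $\mathcal D\times\mathcal P$, with priorities taken from $\mathcal P$.

For a loop $X$, let $G_X$ consist of the vertices and edges of $G$ that project to states and transitions of $X$. This graph is nonempty and has no dead ends. A *bottom component* is a strongly connected component that no edge leaves. Define

$$c(X)=\min_{Y}\ (\text{largest priority in }Y)\ \in[i,j],$$

where $Y$ ranges over the bottom components of $G_X$.

**Lemma 7.** *For loops $X'\subseteq X$, we have $c(X')\le c(X)$. Moreover, $c(X)$ is even if and only if $X$ is accepting.*

*Proof.* Let $Y$ attain the minimum for $X$. By following a path in $X$ to a state of $X'$, we find a vertex of $G_{X'}$ in $Y$. Any bottom component of $G_{X'}$ reachable from that vertex in $G_{X'}$ lies inside $Y$. This proves the inequality.

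Next, let $u$ lead to a vertex $(d,s)$ of $Y$. Form a random word $w$ by appending to $u$ the letters of a uniform random walk on $X$ from $d$. By Fact B, the walk almost surely takes every transition of $X$ infinitely often. So, almost surely, $w\in L(\mathcal A)$ if and only if $X$ is accepting.

Run the resolver on $w$ with independent coins. With positive probability, it is at $s$ after $u$. Conditioned on this, the two runs continue as a Markov chain with graph $Y$. The largest priority that the resolver sees infinitely often is then almost surely $c(X)$. Lemma 1 completes the proof. ∎

*Proof of Theorem 6.* For a transition $t$ of $\mathcal D$, let $X_t$ be the union of all loops that contain $t$ and have no priority above that of $t$. If $X_t$ is empty, give $t$ the new priority $i$. Otherwise $X_t$ is a loop, and we give $t$ the new priority $c(X_t)$.

Let $X$ be the loop of transitions that some run takes infinitely often, and let $t\in X$ have the largest old priority. For each $t'\in X$, the set $X\cup X_{t'}$ is a loop with no old priority above that of $t$, so it is contained in $X_t$. By Lemma 7, the largest new priority in $X$ is therefore $c(X_t)$. This is even exactly when $X_t$ is accepting, that is, when the old priority of $t$ is even. So the relabelling preserves the acceptance of every run. ∎

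## 5 Complexity of recognising MA automata

**Theorem 8.** *It is* NP*-complete to decide whether a parity automaton is MA.*

### 5.1 Upper bound

The HD game is hard to analyse because its winning condition refers to all runs on Adam's word. We show that, against a resolver, Adam loses nothing by having to exhibit one run as he goes.

**Simulation game.** Both players start at $q_0$. In each round, Adam extends his own run by a transition, and Eve extends hers by a transition on the same letter. Adam wins if his run is accepting and hers is not. Otherwise Eve wins. A resolver plays for Eve as before, seeing only the letters and its own run.

**Lemma 9.** *A resolver $\mathcal M$ wins the HD game almost surely if and only if it wins the simulation game almost surely.*

*Proof.* If Adam's run is accepting, then his word is in $L(\mathcal A)$. This gives the forward direction.

Suppose that $\mathcal M$ wins the simulation game almost surely. Adam may play any fixed accepting run, so $\mathcal M$ is an almost-sure resolver.

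Let $\tau$ be any strategy of Adam in the HD game. In the simulation game, let him choose letters by applying $\tau$ to Eve's run, and choose his transitions by feeding these letters to *a second copy of $\mathcal M$ with fresh coins*. The word is determined by the coins of $\tau$ and of Eve, so it is independent of the coins of the copy. Almost surely, then,

$$\text{the word is in }L(\mathcal A)\ \Longrightarrow\ \text{Adam's run is accepting}\ \Longrightarrow\ \text{Eve's run is accepting}.$$

The first implication is Lemma 1 and the second is our assumption. Hence $\mathcal M$ wins almost surely against $\tau$. ∎

Letting Adam use a strategy of Eve is a familiar device in token games [BK18]. In [HPT25], he uses a winning strategy for the HD game, and the 2-token theorem handles the case where there is none. Lemma 9 needs no such case distinction.

**Lemma 10.** *Deciding whether a parity automaton is MA is in* NP.

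*Proof.* Fixing a memoryless resolver turns the simulation game into a Markov decision process (MDP) on $Q\times Q$. Its actions are Adam's transitions, and the outcomes of an action are Eve's replies of positive probability. Label each outcome by the pair of Adam's and Eve's priorities, and discard the states unreachable from $(q_0,q_0)$.

Call an end component *bad* if its largest first label is even and its largest second label is odd. By Lemma 9 and Fact C, the resolver wins the HD game almost surely exactly when there is no bad end component. This depends only on which transitions have positive probability. We guess that set, with at least one transition for every state and letter.

To verify the guess, consider each even priority $e$ and odd priority $o$ of $\mathcal A$. Delete all state-action pairs having an outcome with first label above $e$ or second label above $o$. A bad end component with largest labels $e$ and $o$ exists exactly when some maximal end component of the remainder contains both a first label $e$ and a second label $o$. By Fact C, this is checked in polynomial time. ∎

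### 5.2 Lower bound

We encode the game in which Adam names a clause and Eve names a literal, known from [EJ88, CHP07]. The device of forcing Adam to repeat Eve's choice, by otherwise letting her escape to a deterministic automaton, is taken from [Pra24].

**Lemma 11.** *Deciding whether a parity automaton is MA is* NP*-hard.*

*Proof.* Let $\varphi$ be a CNF formula over $x_1,\dots,x_k$ with three distinct literals per clause. The letters of $\mathcal A$ are the clauses and the literals. Its states are $q_0$, a sink $d$, and a state $q_\ell$ for each literal $\ell$. For all clauses $C$, literals $\ell\in C$, and $1\le h\le k$, it has the transitions

$$q_0\xrightarrow{C\,:\,1}q_\ell,\qquad q_{x_h}\xrightarrow{x_h\,:\,2h}q_0,\qquad q_{\neg x_h}\xrightarrow{\neg x_h\,:\,2h+1}q_0,$$

$$d\xrightarrow{x_h\,:\,2h}d,\qquad d\xrightarrow{\neg x_h\,:\,2h-1}d.$$

Every remaining pair of a state and a letter leads to $d$ with priority 1.

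For a word with infinitely many literals, let $h$ be the largest index such that $x_h$ or $\neg x_h$ occurs infinitely often. Let $K$ be the set of such words in which $x_h$ itself occurs infinitely often. Then:

- a run that reaches $d$ is accepting exactly when its word is in $K$;
- a run that avoids $d$ is accepting exactly when its word is in $K$ and $\neg x_h$ occurs finitely often.

In particular, $L(\mathcal A)\subseteq K$.

*$\varphi$ is satisfiable.* Fix a satisfying assignment, and let Eve answer each clause with a fixed true literal. If her run avoids $d$, then all literals read are true, so $x_h$ and $\neg x_h$ do not both occur. Her run is thus accepting on every word of $K$, and $\mathcal A$ is MA.

*$\varphi$ is unsatisfiable.* Fix a memoryless resolver, and let $C'\subseteq C$ be the nonempty set of literals it picks with positive probability on the letter $C$. The clauses $C'$ are also jointly unsatisfiable. Take a minimal set $F$ of clauses such that $\{C':C\in F\}$ is unsatisfiable. Each variable occurring in these $C'$ occurs with both signs. Otherwise, by minimality, we could satisfy the clauses without that variable, and then set it to satisfy the rest.

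Adam cycles through $F$, following each clause by the literal that Eve has just picked. Her run avoids $d$, and almost surely the literals read infinitely often are exactly those of $\bigcup_{C\in F}C'$. Then the word is in $K$ and her run is rejecting. The word is also in $L(\mathcal A)$, because a run that picks a different literal of the first clause reaches $d$. So $\mathcal A$ is not MA. ∎

Lemmas 10 and 11 prove Theorem 8.

## 6 Discussion

Lemma 9 relies on the resolver ignoring Adam's run. An arbitrary strategy in the simulation game could just copy that run, so our argument gives no shortcut to the 2-token theorem itself. The proof of Lemma 10 does recover the observation of [HPT25] that, for a memoryless resolver in the HD game, only the support matters.

Two other works are close in subject. Paul, Purser, Schewe, Tang, Totzke, and Yen [PPS+25] study resolvers that need only succeed with a threshold probability. Casares, Löding, and Walukiewicz [CLW26] show that random runs recognise the language of a consistent layered automaton, a model that includes minimal HD coBüchi automata. In that model the safe transitions are deterministic from the outset, whereas Lemmas 4 and 5 have to extract this structure from a stochastic resolver.

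Proposition 3 passes through a randomised reduction, which leaves the following open.

**Question.** Would a polynomial-time conversion of all SR coBüchi automata into MA coBüchi automata imply P = NP?

## A Standard facts

**Fact A** [GTW02]. Every parity automaton has a language-equivalent deterministic parity automaton, possibly with more priorities.

**Fact B** [BK08, Chapter 10]. A finite Markov chain with a strongly connected graph almost surely takes each of its edges infinitely often.

An *end component* of a finite MDP is a nonempty set of state-action pairs whose outcomes stay among the states of those pairs and form a strongly connected graph on them.

**Fact C** [BK08, Section 10.6]. Under every strategy, the outcomes occurring infinitely often are almost surely exactly the outcomes of some end component. Each reachable end component arises in this way with positive probability under some strategy. The maximal end components are computable in polynomial time.

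The last two facts are needed only for Proposition 3.

**Fact D** [GTW02]. Two-player coBüchi games on finite graphs are determined and solvable in polynomial time.

**Fact E** [VV86]. If a polynomial-time algorithm decides satisfiability correctly on all CNF formulas with at most one satisfying assignment, then NP = RP.

## B Appendix for Section 3

The conversion in [HPT25] permits jumps between states related by the transitive closure of "reachable on the same word". This is sound for SD automata, but an SR automaton is only guaranteed to be SD after pruning. For instance, adding transitions from everywhere to a rejecting sink preserves SR, yet relates all states reachable on nonempty words. We now show that no efficient algorithm avoids this difficulty unless NP = RP.

*Proof of Proposition 3.* Let $\varphi$ be a CNF formula over $x_1,\dots,x_k$ with at most one satisfying assignment. We build in polynomial time an SR coBüchi automaton $\mathcal A_\varphi$ over $\{0,1\}$ that accepts every word exactly when $\varphi$ is unsatisfiable. Words are read in blocks of $k$ letters, each block being an assignment. All transitions have priority 1, except for the loops on an accepting sink.

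**Construction.** For a CNF formula $\psi$, let $\mathcal T_\psi$ be the automaton that guesses a clause of $\psi$ on the first letter of a block and evaluates it on that block. It moves to the accepting sink if the clause is false, and starts afresh otherwise. If $z$ satisfies $\psi$, then $\mathcal T_\psi$ rejects $z^\omega$. If $\psi$ is unsatisfiable, then every block falsifies some clause, so uniform guessing reaches the sink almost surely on every word.

The automaton $\mathcal A_\varphi$ starts on a cycle of $k$ states that tracks the position in the current block. On reading $b$ at position $h$, it may continue along the cycle or *exit*. After an exit, it skips the rest of the block and starts $\mathcal T_{\varphi\wedge(x_h=b)}$.

**Correctness.** Consider the memoryless resolver that exits exactly when $\varphi\wedge(x_h=b)$ is unsatisfiable, and then guesses clauses uniformly. Once it exits, its run is almost surely accepting.

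If $\varphi$ is unsatisfiable, the resolver exits on every word. If $z$ is the unique satisfying assignment, it exits on every word except $z^\omega$. That word has no accepting run, since each exit available on it leads to some $\mathcal T_\psi$ with $z$ satisfying $\psi$. So $\mathcal A_\varphi$ is SR in both cases, and it accepts every word only in the first.

**Deciding satisfiability.** Convert $\mathcal A_\varphi$ into an equivalent MA coBüchi automaton $\mathcal H$. Using Fact D, solve the game on $\mathcal H$ in which Adam picks letters, Eve picks transitions, and Eve wins exactly when her run is accepting.

If Eve wins, then $\mathcal H$ accepts every word. Otherwise, Adam can force her run to be rejecting. Against the resolver witnessing that $\mathcal H$ is MA, his word is then almost surely outside $L(\mathcal H)$, so $\mathcal H$ rejects some word. This decides the satisfiability of $\varphi$ in polynomial time, and Fact E gives NP = RP. ∎
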